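\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\h}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbb S}
\newcommand{\pain}{\partial_\infty}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[The asymptotic Plateau problem in $\h^m\times\h^n$]{Maximum Principle and the Asymptotic\\ Plateau Problem in $\h^m\times\h^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed submanifold of $\pain\h^m\times\pain\h^n$ bounds a complete area minimizing variety as soon as its two projections have small fibers, for instance finite ones. In particular, a piecewise analytic Jordan curve in the torus at infinity of $\h^2\times\h^2$ bounds a minimal surface if and only if it contains no horizontal or vertical segment.
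\end{abstract}

\maketitle

\section{Introduction}

This article is about the curves at infinity, and more generally the submanifolds at infinity, that bound a complete minimal variety in a product of two hyperbolic spaces.

The model is a theorem of M. Anderson \cite{An1}: {\it every closed submanifold of the sphere at infinity of $\h^n$ bounds a complete area minimizing variety.} U. Lang \cite{La} extended it to Gromov hyperbolic Hadamard manifolds of bounded geometry.

In the presence of flat planes the statement breaks down. In $\h^2\times\R$, every continuous graph over $\pain\h^2$ bounds a minimal graph \cite{NR}. But, by the Asymptotic Theorem of R. Sa Earp and E. Toubiana \cite{ST}, the asymptotic boundary of a minimal surface cannot turn back within a height less than $\pi$. Thus the only real analytic Jordan curves of $\pain\h^2\times\R$ that bound are the graphs. B. Nelli, R. Sa Earp and E. Toubiana \cite{NST} found the corresponding obstruction in $\h^n\times\R$, and B. Coskunuzer \cite{Co} proved existence for tall curves in $\h^2\times\R$.

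B. Kloeckner and R. Mazzeo \cite[Section 6]{KM} asked what becomes of this problem in other symmetric spaces of higher rank, beginning with $\h^2\times\h^2$; the general question goes back to M. Gromov \cite[8.3]{Gr}. The closest results we know are the following. F. Bonsante and J.-M. Schlenker \cite{BS} filled graphs of homeomorphisms of the circle by minimal Lagrangian graphs in $\h^2\times\h^2$. B. Kleiner and U. Lang \cite{KL} filled cycles of the Tits boundary by minimizers whose dimension is the rank and whose volume growth is Euclidean. Neither result applies to a curve that turns back, such as a round circle in the torus $\pain\h^2\times\pain\h^2$.

\smallskip

Our main result is an analogue of Anderson's theorem in $\h^m\times\h^n$. {\it There is an absolute constant $\delta>0$ with the following property. Let $\Gamma$ be a closed topological submanifold of $\pain\h^m\times\pain\h^n$ of positive dimension. If the fibers of its two projections have Hausdorff dimension less than $\delta$, then $\Gamma$ is the asymptotic boundary of a complete area minimizing variety} (Theorem \ref{T.main}). No smoothness is required. The theorem applies, for example, to the graph of any homeomorphism of $\s^{n-1}$ (Corollary \ref{C.maps}).

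\smallskip

Our second result is an obstruction: no open piece of the asymptotic boundary of a minimal variety lies in a fiber (Theorem \ref{T.asymptotic}). Together, the two results settle the problem in $\h^2\times\h^2$ for all piecewise monotone curves of the torus. {\it Such a curve bounds a minimal surface if and only if it contains no horizontal or vertical segment} (Corollary \ref{C.curves}). So every real analytic Jordan curve bounds, except the horizontal and vertical circles. For wilder curves the size of the fibers does matter: we construct a smooth Jordan curve without such segments that no minimal surface spans (Proposition \ref{P.example}).

\smallskip

The difficulty is that compact solutions may escape into the faces $\pain\h^m\times\h^n$ and $\h^m\times\pain\h^n$ of the boundary. As soon as $\Gamma$ turns back, its convex hull reaches these faces, so convexity does not prevent this. We build barriers that work in every codimension, modelled on the surfaces $M_d$ used in \cite{NST}. They force the limit set in a face to branch like a tree, and the ends of this tree fill a set of definite Hausdorff dimension in a fiber of $\Gamma$.

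\smallskip

In the last section we treat products of two manifolds of pinched negative curvature (Theorem \ref{T.pinched}). We also obtain an existence theorem in $\h^n\times\R$ in every codimension, which for hypersurfaces has the critical height $\pi/(n-1)$ of \cite{NST} (Theorem \ref{T.product}).

\section{Maximum principle in a corner of $\h^m\times\h^n$}

Let $m,n\geq2$. We set $X=\h^m\times\h^n$ and $\ov X=\ov{\h^m}\times\ov{\h^n}$, where $\ov{\h^n}=\h^n\cup\s^{n-1}$ is the closed ball. For a closed set $M\subset X$, the {\em asymptotic boundary} is $\pain M=\ov M\setminus X$, the closure being taken in $\ov X$. It includes the limit points in the faces $\s^{m-1}\times\h^n$ and $\h^m\times\s^{n-1}$.

We say that a halfspace {\em faces} an ideal point $\xi$ if its closure is a neighborhood of $\xi$. Such closures form a basis of neighborhoods of $\xi$.

\begin{definition}
Let $k\geq2$. A {\em minimal variety} of dimension $k$ is a closed set $M\subset X$, together with a compact and possibly empty subset $\partial M$, such that $M\setminus\partial M$ is the support of a stationary $k$-varifold in $X\setminus\partial M$. It is {\em complete} if $\partial M=\emptyset$. A {\em complete area minimizing variety} is the support of a chain modulo $2$ without boundary, of locally finite mass, whose compact pieces minimize mass.
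\end{definition}

Properly immersed minimal submanifolds and complete area minimizing varieties are minimal varieties. The latter are smooth outside a closed set of dimension at most $k-2$, which is discrete if $k=2$ \cite{Fe2}.

We use the maximum principle in the following form \cite[Theorem 1]{Wh}. {\it Let $w$ be smooth near $z\in M\setminus\partial M$, with $\nabla w(z)\neq0$. If $\tr_P\Hess w>0$ for every $k$-plane $P\subset\ker dw(z)$, then $z$ is not a local maximum of $w|_M$.}

Throughout the paper $p=10^{-3}$.

\begin{definition}
A nonempty, finite or countable family $(C_i)_{i\geq1}$ of closed halfspaces of $\h^n$ is {\em sparse} if there are numbers $D_i$ such that
\[
\dist(C_i,C_j)\geq2D_i\quad\text{for all }j\neq i,\qquad \sum_ie^{-p(D_i-1)}\leq\frac1{20}.
\]
\end{definition}

A single halfspace is a sparse family, and so are two halfspaces that are far enough apart.

Given a sparse family in $\h^n$ and a closed halfspace $C_0\subset\h^m$, we set, for $(x,y)\in X$,
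\[
s=\dist(x,C_0),\qquad d_i=\dist(y,C_i),\qquad V_i=e^{-p(d_i-1)},\qquad V=\sum_{i\geq1}V_i .
\]
If $C_j$ is a halfspace of the family nearest to $y$, then $2d_i\geq d_i+d_j\geq2D_i$ for $i\neq j$. Hence
\begin{equation}\label{E.sparse}
V-\max_iV_i\leq\frac1{20}.
\end{equation}
On a compact set we have $d_i\geq D_i$ for all large $i$. So $V$ is continuous, and on $\{V<1\}$ the series can be differentiated term by term. The {\em corner} determined by these halfspaces is the closed set
\[
W=\{(x,y)\in X\mid e^{-p(s-1)}+V\leq1\}.
\]
On $W$ we have $s>1$ and $d_i>1$. Moreover $W=\{w\geq1\}$, where
\[
w=s+\frac1p\log(1-V)
\]
is defined on $\h^m\times\{V<1\}$ and is smooth near $W$.

\begin{lemma}\label{L.barrier}
At every point of $W$ we have $\nabla w\neq0$, and $\tr_P\Hess w>0$ for every plane $P\subset\ker dw$ of dimension $k\geq2$.
\end{lemma}

\begin{proof}
Set $B=1-V>0$. Then $B\nabla w=B\nabla s+\sum V_i\nabla d_i$, whose component in the first factor is not zero. If $g_1,g_2$ are the metrics of the two factors, then
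\begin{equation}\label{E.hess}
\Hess s=\tanh s\,(g_1-ds^2),\qquad \Hess d_i=\tanh d_i\,(g_2-dd_i^2).
\end{equation}
Denote the orthogonal projection on $P$ by a superscript $P$, and set
\[
e_1=\tr_Pg_1,\qquad e_2=\tr_Pg_2,\qquad \sigma=|(\nabla s)^P|^2,\qquad\sigma_i=|(\nabla d_i)^P|^2.
\]
Thus $e_1+e_2=k$, $\sigma\leq\min(1,e_1)$ and $\sigma_i\leq\min(1,e_2)$. The condition $P\subset\ker dw$ reads
\begin{equation}\label{E.critical}
B(\nabla s)^P+\sum V_i(\nabla d_i)^P=0 .
\end{equation}
Differentiating once more, we find
\[
B\Hess w=B\Hess s+\sum V_i\,(\Hess d_i-p\,dd_i^2)-\frac pB\Big(\sum V_i\,dd_i\Big)^2 .
\]
By \eqref{E.critical}, the last term equals $-pB\,ds^2$ on $P$. Since $\tanh1>3/4$, we get
\[
B\tr_P\Hess w\geq\tfrac34\,Q-pR,
\]
where
\[
Q=B(e_1-\sigma)+\sum V_i(e_2-\sigma_i),\qquad R=B\sigma+\sum V_i\sigma_i .
\]
It is therefore enough to show that $Q>0$ and $R\leq620\,Q$.

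\smallskip

\noindent{\em Case 1: $V\leq1/4$.} By \eqref{E.critical}, $B\sqrt\sigma\leq V$. Hence $\sigma\leq1/9$ and $B\sigma\leq V/3$, so that $R\leq\frac43V$. As $B\geq V$, we also have
\[
Q\geq V(e_1-\sigma)+V(e_2-1)=V(k-1-\sigma)\geq\tfrac89V>0 .
\]
Thus $R\leq\frac32Q$.

\smallskip

\noindent{\em Case 2: $V>1/4$.} Let $V_1$ be the largest term of $V$. By \eqref{E.sparse}, $V-V_1\leq1/20$ and $V_1\geq1/5$. Set $a=e_1-\sigma$ and $b=e_2-\sigma_1$. The vector $N=B\nabla s+V_1\nabla d_1$ satisfies $|N|\geq1/5$ and, by \eqref{E.critical},
\begin{equation}\label{E.N}
|N^P|\leq\tfrac1{20}\min(1,\sqrt{e_2}).
\end{equation}
The vectors $\nabla s$ and $\nabla d_1$ are orthonormal. Completing $N/|N|$ to an orthonormal basis of their span, we obtain $\sigma+\sigma_1\leq1+1/16$. Hence $a+b=k-\sigma-\sigma_1\geq1/2$. Since $Q\geq Ba+V_1b$ and $V_1\geq1/5\geq B/5$, it follows that
\[
Q\geq B/10>0,\qquad Q\geq b/5 .
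\]
Again by \eqref{E.N}, $V_1\sqrt{\sigma_1}\leq B+\sqrt{e_2}/20$, whence $\sigma_1\leq50B^2+e_2/8$. As $e_2=b+\sigma_1$, we deduce $e_2\leq2b+60B$. Finally
\[
R\leq B+e_2\leq61B+2b\leq620\,Q. \qedhere
\]
\end{proof}

\begin{coro}\label{C.mp}
Let $M$ be a minimal variety, let $W$ be a corner and let $\Omega\subset\h^n$ be open. If $M\cap W\cap(\h^m\times\Omega)$ is compact and disjoint from $\partial M$, then it is empty.
\end{coro}

\begin{proof}
Otherwise $w$ attains its maximum on this set, at a point which is a local maximum of $w|_M$. By Lemma \ref{L.barrier}, this contradicts the maximum principle.
\end{proof}

The roles of the two factors can of course be exchanged. As a first application we obtain a counterpart of \cite[Theorem 2.1]{ST} and \cite[Theorem 4.6]{NST}.

\begin{theo}[Asymptotic Theorem]\label{T.asymptotic}
Let $M\subset X$ be a minimal variety, possibly with compact boundary, and let $(\xi,\eta)\in\s^{m-1}\times\s^{n-1}$. Assume that, in some neighborhood of $(\xi,\eta)$ in $\ov X$, the set $\pain M$ is contained in $\s^{m-1}\times\{\eta\}$. Then $(\xi,\eta)\notin\pain M$.
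\end{theo}

\begin{proof}
Choose open halfspaces $U\subset\h^m$ and $\Omega\subset\h^n$, facing $\xi$ and $\eta$, such that $\ov U\times\ov\Omega$ lies in the given neighborhood and misses $\partial M$. Let $F$ be the closure in $\ov{\h^n}$ of the hyperplane bounding $\Omega$. The compact set $\{\xi\}\times F$ misses $\ov M$. Shrinking $U$, we can assume that $\ov U\times F$ misses $\ov M$.

Let $C_0=\h^m\setminus U$, let $C_1$ be any closed halfspace facing $\eta$, and let $W$ be the corner that they determine. The closure of $M\cap W\cap(\h^m\times\Omega)$ in $\ov X$ contains no point of $\pain M$ and no point over $F$. So this set is compact, and it is empty by Corollary \ref{C.mp}.

Now a point $(x,y)$ with $s(x)>1$ belongs to $W$ if $C_1$ is chosen far enough from $y$. Hence $M$ misses $\{s>1\}\times\Omega$, and $(\xi,\eta)\notin\pain M$.
\end{proof}

\section{Behavior at infinity of compact minimal varieties}

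In this section we show that compact minimal varieties cannot escape to infinity away from their boundaries, provided the limit of the boundaries has small fibers.

\begin{definition}
The {\em fibers} of a set $\Gamma\subset\s^{m-1}\times\s^{n-1}$ are the sets $\{\eta\mid(\xi,\eta)\in\Gamma\}$, $\xi\in\s^{m-1}$, and $\{\xi\mid(\xi,\eta)\in\Gamma\}$, $\eta\in\s^{n-1}$. The {\em limit set} of a sequence of sets $M_j\subset X$ is the compact set $\bigcap_J\ov{\bigcup_{j\geq J}M_j}\subset\ov X$.
\end{definition}

\begin{theo}\label{T.confinement}
There is an absolute constant $\delta>0$ with the following property. Let $\Gamma\subset\s^{m-1}\times\s^{n-1}$ be a compact set all of whose fibers have Hausdorff dimension less than $\delta$. Let $M_j$ be compact minimal varieties such that the limit set of the boundaries $\partial M_j$ is contained in $\Gamma$. Then the limit set $A$ of the $M_j$ satisfies $A\setminus X\subset\Gamma$.
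\end{theo}

\begin{proof}
Fix $\xi\in\s^{m-1}$ and consider the compact sets
\[
K=\{\eta\in\s^{n-1}\mid(\xi,\eta)\in\Gamma\},\qquad Z=\{y\in\ov{\h^n}\mid(\xi,y)\in A\}.
\]
By the symmetry between the two factors, it is enough to prove that $Z\subset K$.

\smallskip

\noindent{\em Claim 1. We have $Z\cap\s^{n-1}\subset K$.}

\smallskip

Let $\eta\in\s^{n-1}\setminus K$. Choose open halfspaces $U_0$ and $U_1$, facing $\xi$ and $\eta$, such that $\ov{U_0}\times\ov{U_1}$ misses $\Gamma$. Their complements determine a corner $W\subset U_0\times U_1$. For $j$ large, $\partial M_j$ misses $W$, and then $M_j$ misses $W$ by Corollary \ref{C.mp}. Since $W$ contains all the points of $X$ close enough to $(\xi,\eta)$, we get $\eta\notin Z$. This proves Claim 1.

\smallskip

\noindent{\em Claim 2. Let $\Omega\subset\h^n$ be an open ball and let $(C_i)$ be a sparse family such that $Z\cap\partial\Omega\subset\bigcup C_i$. Then $V\geq1$ on $Z\cap\Omega$.}

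\smallskip

Since $V>1$ on each $C_i$, the compact set $F=\partial\Omega\cap\{V\leq1\}$ misses $Z$. So there is an open halfspace $U_0$ facing $\xi$ such that $\ov{U_0}\times F$ misses $A$. Let $W$ be the corner determined by $\h^m\setminus U_0$ and $(C_i)$.

For $j$ large, $M_j$ misses $U_0\times F$, so $M_j\cap W\cap(\h^m\times\Omega)$ is compact. Also, $\partial M_j$ misses $\h^m\times\ov\Omega$ for $j$ large, because the second coordinate of every point of $\Gamma$ is ideal. By Corollary \ref{C.mp}, $M_j$ misses $W\cap(\h^m\times\Omega)$.

If $y\in\Omega$ and $V(y)<1$, then $W\cap(\h^m\times\Omega)$ contains all the points of $X$ close enough to $(\xi,y)$. Hence $y\notin Z$. This proves Claim 2.

\smallskip

\noindent{\em Claim 3. There are absolute constants $\theta>0$ and $L_0$ such that, for every $y\in Z\cap\h^n$ and every $L\geq L_0$, the set $Z$ contains three points at distance $L$ from $y$ whose directions at $y$ make pairwise angles greater than $\theta$.}

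\smallskip

For a unit vector $u$ at $y$ and $D>0$, let $C(u,D)$ be the closed halfspace whose nearest point to $y$ is $\exp_y(Du)$. A point at distance $L$ from $y$, in a direction making an angle $\varphi$ with $u$, belongs to $C(u,D)$ if and only if $\tanh L\,\cos\varphi\geq\tanh D$.

We choose the constants in the following order.
\begin{enumerate}
\item Fix $\theta_1\in(0,\pi/4)$ with $\cos2\theta_1>\tanh2$.
\item Fix $D$ so large that $2e^{-p(D-1)}<1$, and that $C(u,D)$ and $C(u',D)$ form a sparse family whenever $\angle(u,u')\geq\theta_1$.
\item Fix $\theta\in(0,\theta_1)$ with $\cos\theta>\tanh D$.
\item Fix $L_0$ with $\tanh L_0\cos\theta\geq\tanh D$ and $\tanh L_0\cos2\theta_1\geq\tanh2$.
\end{enumerate}

Let $\Omega$ be the ball of center $y$ and radius $L\geq L_0$. If the claim fails, there are unit vectors $u,u'$ such that every point of $Z\cap\partial\Omega$ is seen from $y$ within an angle $\theta$ of $u$ or of $u'$. If $\angle(u,u')\geq\theta_1$, then $Z\cap\partial\Omega$ is covered by the sparse family $\{C(u,D),C(u',D)\}$. Otherwise it is covered by the single halfspace $C(u,2)$. In both cases $V(y)<1$, which contradicts Claim 2. This proves Claim 3.

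\smallskip

We need a standard property of broken geodesics. Fix an absolute constant $L\geq L_0$, large in terms of $\theta$. Then there is a constant $c$ such that every bi-infinite broken geodesic with sides of length $L$ and angles at least $\theta/2$ has two distinct ideal endpoints, and stays within distance $c$ of the geodesic joining them. Indeed, on intervals of length $L$ such a path is a quasi-geodesic with constants depending only on $\theta$, so the local-to-global principle \cite[Chapter 3]{CDP} applies. We set
\[
\delta=\frac{\log2}{L}.
\]

Assume, by contradiction, that there is a point $y_0\in Z\cap\h^n$. We grow a binary tree in $Z$ from $y_0$. The children of $y_0$ are two of the three points given by Claim 3. At any later vertex, at most one of the three points given by Claim 3 is seen within an angle less than $\theta/2$ of the parent, and we take two others as children.

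Every bi-infinite simple path in this tree is a broken geodesic as above. So each branch $\omega\in\{0,1\}^{\mathbb N}$ converges to an ideal point $\zeta(\omega)$. As $Z$ is closed, Claim 1 gives $\zeta(\omega)\in K$.

If two branches $\omega,\omega'$ separate at a vertex of level $i$, then the geodesic joining $\zeta(\omega)$ to $\zeta(\omega')$ passes at a distance $\rho\leq iL+c$ from $y_0$. The angle $\varphi$ that it subtends at $y_0$ satisfies
\[
\sin(\varphi/2)=1/\cosh\rho\geq e^{-iL-c}.
\]
Push the uniform probability measure of $\{0,1\}^{\mathbb N}$ forward by $\zeta$. A subset of $\s^{n-1}$ of angular diameter less than $e^{-iL-c}$ then has measure at most $2^{-i}$. By the mass distribution principle, $K$ has Hausdorff dimension at least $\delta$, contrary to the assumption.

Hence $Z\cap\h^n=\emptyset$, and $Z\subset K$ by Claim 1.
\end{proof}

\section{Existence, and a characterization of the curves that bound}

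From now on $\Gamma$ is a compact topological manifold without boundary, of dimension $k-1\geq1$, embedded in $\ov X\setminus X$. It need not be connected or orientable.

\begin{definition}
A complete minimal variety $M$ of dimension $k$ {\em spans} $\Gamma$ if $\pain M=\Gamma$ and the fundamental class $[\Gamma]$ vanishes in $H_{k-1}(O;\Z_2)$ for every neighborhood $O$ of $M\cup\Gamma$ in $\ov X$.
\end{definition}

The passage to the limit follows the scheme of \cite{An1,La}. Coefficients in $\Z_2$ give interior mass bounds with no assumption on the boundary. This fact is known (see \cite{Mo}), and we recall the argument. For flat chains modulo $2$ we refer to \cite[4.2.26]{Fe1}.

\begin{prop}\label{P.limit}
Assume that $\Gamma$ satisfies the conclusion of Theorem \ref{T.confinement} for every sequence of compact minimal varieties of dimension $k$ whose boundaries have their limit set in $\Gamma$. Then $\Gamma$ is spanned by a complete area minimizing variety.
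\end{prop}

\begin{proof}
We regard $\ov X$ as a product of two closed balls in $\R^N$, $N=m+n$. Pushing $\Gamma$ inwards by a homothety and approximating, we find a polyhedral cycle $R_j$ modulo $2$ in $X$ which lies in the Euclidean $1/j$-neighborhood of $\Gamma$ and is homologous to $\Gamma$ there.

Let $T_j$ be a chain modulo $2$ of least mass with boundary $R_j$. Such a chain exists with compact support, since the projection on a compact convex set containing $R_j$ does not increase mass. Then $M_j=\spt T_j$ is a compact minimal variety with boundary $\spt R_j$.

\smallskip

\noindent{\em Claim. The masses of the $T_j$ are locally bounded in $X$.}

\smallskip

Take coordinates centered at a given point, in which the cube of side $10N$ is relatively compact in $X$. For $j$ large this cube misses $R_j$. Let $\mu(r)$ be the mass of $T_j$ in the concentric cube of side $r\in[1/2,1]$. Below, the constants do not depend on $j$.

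For almost every $r$, the slice of $T_j$ by the boundary of the cube of side $r$ is a cycle of mass at most $C\mu'(r)$. By the deformation theorem, for $\varepsilon\in(0,1)$ it differs from a cycle of the cubical grid of size $\varepsilon$ by the boundary of a chain of mass at most $C\varepsilon\mu'(r)$. This grid cycle bounds a chain made of $k$-cells of the grid in the large cube. Each cell has coefficient $0$ or $1$, so the mass of this chain is at most $C\varepsilon^{k-N}$. By minimality,
\[
\mu(r)\leq C\varepsilon\,\mu'(r)+C\varepsilon^{k-N}.
\]
Note that $k<N$. If $\mu(1/2)>2C$, we can choose $\varepsilon$ with $C\varepsilon^{k-N}=\mu(r)/2$. We get $\mu'\geq c\,\mu^{1+1/(N-k)}$ almost everywhere on $[1/2,1]$, with $c>0$. Integrating this inequality bounds $\mu(1/2)$. The Claim is proved.

\smallskip

By the compactness theorem, a subsequence of $T_j$ converges to a locally mass minimizing chain $T$ without boundary, and the mass measures converge. Set $M=\spt T$ and let $A$ be the limit set of this subsequence of $M_j$. The monotonicity formula gives $A\cap X=M$, and the assumption gives $A\subset M\cup\Gamma$. In particular $\pain M\subset\Gamma$.

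Let $O$ be an open neighborhood of $M\cup\Gamma$ in $\ov X$. For $j$ large, $O$ contains $M_j$ and the $1/j$-neighborhood of $\Gamma$. In the open set $O\cap X$, flat chains compute singular homology. So $R_j$ is null-homologous in $O$, and $[\Gamma]=0$ in $H_{k-1}(O;\Z_2)$.

It remains to prove that $\Gamma\subset\pain M$. Otherwise, $\Gamma$ contains an open coordinate disk whose closure misses $\ov M$. Collapsing the complement of this disk to a point, we obtain a continuous map $M\cup\Gamma\to\s^{k-1}$ whose restriction to $\Gamma$ has degree one modulo $2$. As $M\cup\Gamma$ is compact, this map extends to a neighborhood $O$. Then $[\Gamma]\neq0$ in $H_{k-1}(O;\Z_2)$, a contradiction.
\end{proof}

Combining Theorem \ref{T.confinement} and Proposition \ref{P.limit}, we obtain our main result.

\begin{theo}\label{T.main}
Let $\Gamma\subset\s^{m-1}\times\s^{n-1}$ be a closed topological submanifold of dimension $k-1\geq1$. Assume that every fiber of $\Gamma$ has Hausdorff dimension less than the absolute constant $\delta$; this is the case if the fibers are finite or countable. Then $\Gamma$ is spanned by a complete area minimizing variety $M\subset\h^m\times\h^n$ of dimension $k$. In particular $\pain M=\Gamma$, and $M$ has no limit point in the faces of $\ov X$.
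\end{theo}

We call a Jordan curve in $\s^1\times\s^1$ {\em piecewise monotone} if it is a finite union of closed arcs along each of which both angular coordinates are weakly monotone. This class contains the piecewise real analytic curves and the generic smooth curves.

\begin{coro}\label{C.curves}
Let $\Gamma\subset\s^1\times\s^1$ be a finite union of disjoint piecewise monotone Jordan curves. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is the asymptotic boundary of a minimal variety in $\h^2\times\h^2$, possibly with compact boundary.
\item $\Gamma$ is spanned by a complete area minimizing surface.
\item $\Gamma$ contains no horizontal or vertical segment.
\end{enumerate}
In particular, a real analytic Jordan curve bounds if and only if it is not a circle $\s^1\times\{\eta\}$ or $\{\xi\}\times\s^1$.
\end{coro}

\begin{proof}
Clearly (2) implies (1). Near an interior point of a segment contained in $\Gamma$, the set $\Gamma$ coincides with that segment. So (1) implies (3), by Theorem \ref{T.asymptotic}. If (3) holds, both coordinates are strictly monotone on each arc. Then the fibers are finite, and Theorem \ref{T.main} gives (2).
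\end{proof}

\begin{coro}\label{C.maps}
Let $f:\s^{m-1}\to\s^{n-1}$ be a continuous map under which every point has an at most countable preimage. Then the graph of $f$ is spanned by a complete area minimizing variety of dimension $m$ in $\h^m\times\h^n$.
\end{coro}

This applies to all homeomorphisms of $\s^{n-1}$ and to all nonconstant rational maps of $\s^2$.

The same barriers show that Corollary \ref{C.curves} does not extend to all smooth curves.

\begin{prop}\label{P.example}
There is a $C^\infty$ Jordan curve in $\s^1\times\s^1$ which contains no horizontal or vertical segment and is spanned by no minimal surface.
\end{prop}

\begin{proof}
Fix a point $o$ in the first factor and an increasing sequence $D_i$ with $\sum e^{-p(D_i-1)}\leq1/20$. Choose closed halfplanes $C_i$ of the first factor inductively, each at distance at least $2D_i$ from $o$ and from the previous ones. Any small enough halfplane facing a point outside the previous ideal arcs will do. So we can arrange that the union of the open ideal arcs $I_i$ of the $C_i$ is dense in $\s^1$. The family $(C_i)$ is sparse, and $V(o)<1$.

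Let $K=\s^1\setminus\bigcup I_i$. Take a smooth function $f:\s^1\to[0,1]$ that vanishes exactly on $K$ and has one critical point in each $I_i$. Regarding its values as angles, let $\Gamma$ be its graph. As $K$ is nowhere dense, $\Gamma$ contains no horizontal or vertical segment.

Let $M$ be a complete minimal variety with $\pain M=\Gamma$. Let $C_0$ be any closed halfplane of the second factor facing the point of angle $0$, and let $W$ be the corner determined by $(C_i)$ and $C_0$. If $(\xi,\eta)\in\s^1\times\s^1$ lies in $\ov W$, then $\xi\in K$ and $\eta\neq0$. Hence $\ov W$ misses $\Gamma$, and $M\cap W$ is compact. By Corollary \ref{C.mp} it is empty.

Since $V(o)<1$, each point $(o,y)$ belongs to $W$ for a suitable $C_0$. So $M\cup\Gamma$ lies in the open set $(\ov{\h^2}\setminus\{o\})\times\ov{\h^2}$. In this set $[\Gamma]\neq0$, because $\Gamma$ is a graph. Thus $M$ does not span $\Gamma$.
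\end{proof}

\begin{remark}
By Theorem \ref{T.main}, the set $K$ above has dimension at least $\delta$. We do not determine the best value of $\delta$, and we do not decide the problem for all curves having a fiber of dimension between $\delta$ and $1$. Nor do we control the topological type of the solutions, which may be nonorientable.
\end{remark}

\section{Some generalizations}

Let $X_1,X_2$ be Hadamard manifolds of dimension at least $2$, with sectional curvatures between $-\kappa^2$ and $-1$. We measure Hausdorff dimension in $\pain X_i$ by means of the angle at a base point. The next result covers, in particular, all products of two symmetric spaces of noncompact type and rank one.

\begin{theo}\label{T.pinched}
There is $\delta>0$, depending on $X_1$ and $X_2$, such that every closed topological submanifold of $\pain X_1\times\pain X_2$ of positive dimension, whose fibers have Hausdorff dimension less than $\delta$, is spanned by a complete area minimizing variety in $X_1\times X_2$.
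\end{theo}

\begin{proof}
The exponential maps identify $\ov{X_1}\times\ov{X_2}$ with a product of closed balls, and Proposition \ref{P.limit} holds with the same proof. We prove Theorem \ref{T.confinement} with closed convex sets in place of halfspaces. Only families of one or two sets are needed.

\smallskip

\noindent{\em The barriers.} Let $C$ be closed and convex, let $y\notin C$, and let $q\in C$ be the point nearest to $y$. Let $\Sigma$ be the image under $\exp_q$ of the hyperplane orthogonal to the segment $[q,y]$. Then $C$ lies on one side of $\Sigma$, and the second fundamental form of $\Sigma$ vanishes at $q$. So the signed distance $\tilde d$ from $\Sigma$ is smooth near $[q,y]$. Near $y$ it satisfies $\tilde d\leq\dist(\cdot,C)$, with equality at $y$. By the Riccati comparison,
\[
\Hess\tilde d\geq\tanh\tilde d\,(g-d\tilde d^{\,2})\quad\text{at }y .
\]
The function $w$ is increasing in $s$ and in each $d_i$. Hence a local maximum of $w|_M$ remains one when these distances are replaced by the corresponding functions $\tilde d$. The proof of Lemma \ref{L.barrier} uses \eqref{E.hess} only as a lower bound. So Corollary \ref{C.mp} holds.

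\smallskip

\noindent{\em The convex sets.} We use the following theorem of Anderson and Bowditch \cite{An2,Bo}: the convex hull of a set $E\subset X_i$ lies within a uniformly bounded distance of the union of the geodesic segments joining points of $E$.

Applied to the complement of a neighborhood of an ideal point $\xi$, it gives a closed convex set which contains that complement and whose distance function tends to infinity at $\xi$. This is all that Claims 1 and 2 require.

For Claim 3, let $E(u,\theta)$ be the cap of angular radius $\theta$ about the direction $u$, on the sphere of center $y$ and radius $L$. Let $\theta\to0$ and $L\to\infty$. By the curvature bounds, the segments joining points of $E(u,\theta)$ recede from $y$ and are seen from $y$ within an angle of $u$ that tends to zero, uniformly in $y$ and $u$. The same is then true of the convex hull of $E(u,\theta)$.

We first choose $\theta_1$ so that, for $L$ large, the hull of $E(u,2\theta_1)$ is at distance at least $2$ from $y$. We then choose $\theta<\theta_1$ and $L_0$ so that, for $L\geq L_0$ and $\angle(u,u')\geq\theta_1$, the hulls of $E(u,\theta)$ and $E(u',\theta)$ form a sparse family with $V(y)<1$. Claim 3 follows as before.

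\smallskip

\noindent{\em The tree.} The property of broken geodesics holds in curvature at most $-1$. In curvature at least $-\kappa^2$, a geodesic at distance $\rho$ from the base point subtends there an angle at least $e^{-\kappa\rho}$. So the ends of the tree form a set of dimension at least $\log2/(\kappa L)$, and we take this number as $\delta$.
\end{proof}

Finally we return to $\h^n\times\R$, compactified as $\ov{\h^n}\times[-\infty,+\infty]$. In $\h^m\times\h^n$ two distinct points of a fiber are infinitely far apart. Here they are at a finite distance, and a critical height appears.

\begin{theo}\label{T.product}
Let $2\leq k\leq n$ and let $\Gamma\subset\s^{n-1}\times\R$ be a closed topological submanifold of dimension $k-1$. Assume that every point of $(\s^{n-1}\times\R)\setminus\Gamma$ lies in a vertical segment of length greater than $\pi/(k-1)$ that misses $\Gamma$. Then $\Gamma$ is spanned by a complete area minimizing variety of dimension $k$ in $\h^n\times\R$.
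\end{theo}

\begin{proof}
Proposition \ref{P.limit} holds in $\h^n\times\R$ with the same proof, so we verify its assumption. Let $M_j$ be compact minimal varieties of dimension $k$ whose boundaries have their limit set in $\Gamma$. By the convex hull property, the $M_j$ stay in a fixed horizontal slab.

Let $(\xi,t_0)\notin\Gamma$. There are an open halfspace $U$ facing $\xi$ and an interval $[a,b]$ with $a<t_0<b$ such that $\ov U\times[a,b]$ misses $\Gamma$ and $\lambda:=\pi/(b-a)<k-1$. Let $s$ be the distance from $\h^n\setminus U$, and set, on $U\times(a,b)$,
\[
w=s+\frac1\lambda\log\cos\Big(\lambda\Big(t-\frac{a+b}2\Big)\Big).
\]
On $\ker dw$, the Hessian of $w$ has the eigenvalue $\tanh s$ with multiplicity $n-1$, and the simple eigenvalue $-\lambda$. Choose $s_0$ with $(k-1)\tanh s_0>\lambda$. On the closed set $\{w\geq s_0\}$ we have $s\geq s_0$, so the trace of $\Hess w$ on every $k$-plane of $\ker dw$ is positive.

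For $j$ large, $\partial M_j$ misses $\{w\geq s_0\}$, and by the maximum principle so does $M_j$. As $w\to+\infty$ at $(\xi,t_0)$, this point is not in the limit set of the $M_j$.
\end{proof}

\begin{remark}
For $k=n=2$, Theorem \ref{T.product} is the existence theorem of \cite{Co}. For $k=n$ the height $\pi/(n-1)$ cannot be lowered. Indeed, by \cite[Theorem 4.5]{NST}, the boundary of the product of a spherical cap and a shorter interval is not the asymptotic boundary of any complete connected properly immersed minimal hypersurface.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An1} M. T. Anderson, {\em Complete minimal varieties in hyperbolic space}, Invent. Math. 69 (1982), 477--494.

\bibitem{An2} M. T. Anderson, {\em The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. 18 (1983), 701--721.

\bibitem{BS} F. Bonsante and J.-M. Schlenker, {\em Maximal surfaces and the universal Teichm\"uller space}, Invent. Math. 182 (2010), 279--333.

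\bibitem{Bo} B. H. Bowditch, {\em Some results on the geometry of convex hulls in manifolds of pinched negative curvature}, Comment. Math. Helv. 69 (1994), 49--81.

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, {\em G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{Co} B. Coskunuzer, {\em Asymptotic Plateau problem in $\h^2\times\R$: tall curves}, arXiv:2006.01669.

\bibitem{Fe1} H. Federer, {\em Geometric Measure Theory}, Springer, 1969.

\bibitem{Fe2} H. Federer, {\em The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. 76 (1970), 767--771.

\bibitem{Gr} M. Gromov, {\em Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem{KL} B. Kleiner and U. Lang, {\em Higher rank hyperbolicity}, Invent. Math. 221 (2020), 597--664.

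\bibitem{KM} B. R. Kloeckner and R. Mazzeo, {\em On the asymptotic behavior of minimal surfaces in $\h^2\times\R$}, Indiana Univ. Math. J. 66 (2017), 631--658.

\bibitem{La} U. Lang, {\em The asymptotic Plateau problem in Gromov hyperbolic manifolds}, Calc. Var. Partial Differential Equations 16 (2003), 31--46.

\bibitem{Mo} F. Morgan, {\em A regularity theorem for minimizing hypersurfaces modulo $\nu$}, Trans. Amer. Math. Soc. 297 (1986), 243--253.

\bibitem{NR} B. Nelli and H. Rosenberg, {\em Minimal surfaces in $\h^2\times\R$}, Bull. Braz. Math. Soc. 33 (2002), 263--292.

\bibitem{NST} B. Nelli, R. Sa Earp and E. Toubiana, {\em Maximum principle and symmetry for minimal hypersurfaces in $\h^n\times\R$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 387--400.

\bibitem{ST} R. Sa Earp and E. Toubiana, {\em An asymptotic theorem for minimal surfaces and existence results for minimal graphs in $\h^2\times\R$}, Math. Ann. 342 (2008), 309--331.

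\bibitem{Wh} B. White, {\em The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010), 421--432.

\end{thebibliography}

\end{document}
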